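# A short proof of the half-space Liouville theorem for the Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sirakov and Souplet proved that the Dirichlet problem for $-\Delta u=u^p$ in a half-space has no positive solution with $u\le C(1+x_n)^{2/(p-1)}$. They also treated a class of convex nonlinearities. We give a short proof of their theorem by dividing the solution by its own reflection. After the classical monotonicity lemma, which we also prove, the argument uses only the second-derivative test at a maximum point. It applies to every solution that is bounded on strips, and the nonlinearity need not be convex or nonnegative.

## 1. Introduction

Write $x=(x',x_n)$, $H=\{x\in\mathbb R^n:x_n>0\}$ and $\Sigma_\lambda=\{0<x_n<\lambda\}$. We consider classical solutions $u\in C^2(H)\cap C(\overline H)$ of

$$
-\Delta u=f(u)\ \text{ in }H,\qquad u=0\ \text{ on }\partial H. \tag{1}
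$$

We say that $u$ is *bounded on strips* if it is bounded on each $\Sigma_\lambda$.

**Theorem A** (Sirakov–Souplet [SS, Theorems 1.1 and 1.2]). *Let $p>1$. Let $f\in C^1([0,\infty))\cap C^2(0,\infty)$ be nonnegative, with $f(0)=0$ and $f\not\equiv0$. Assume that $f''$ is locally Hölder continuous on $(0,\infty)$ and that $0\le sf''(s)\le C(1+s)^{p-1}$. If $u$ solves (1) and $0\le u\le C(1+x_n)^{2/(p-1)}$, then $u\equiv0$. In particular, this holds for $f(s)=s^p$.*

We prove the following stronger statement.

**Theorem 1.** *Let $f:[0,\infty)\to\mathbb R$ be locally Lipschitz with $f(0)=0$. Assume that*

$$
g(s):=f(s)/s
$$

*is nondecreasing on $(0,\infty)$ and positive somewhere. If $u\ge0$ solves (1) and is bounded on strips, then $u\equiv0$.*

Theorem A follows at once. Its $f$ is convex with $f(0)=0$, so $g$ is nondecreasing. Since $f\ge0$ and $f\not\equiv0$, the function $g$ is positive somewhere. The growth condition implies that $u$ is bounded on strips.

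### Previous results and proofs

For $f(s)=s^p$, nonexistence in restricted ranges of $p$ was proved by Gidas and Spruck [GS] and, for bounded solutions, by Dancer [D] and Farina [F1]. Chen, Lin and Zou [CLZ] excluded bounded solutions for every $p>1$; see also [QS].

Three proofs cover the nonlinearities and the unbounded solutions of Theorem A. Each obtains Theorem A by first quoting the classical fact that $u_{x_n}\ge0$.

1. **Sirakov and Souplet [SS]** follow [CLZ] in proving $u_{x_nx_n}\ge0$ through the function $u_{x_nx_n}/((1+x_n)u_{x_n})$. They control it by two Bernstein estimates, for $\nabla\log u$ and $\nabla\log u_{x_n}$, and a separate boundary estimate.

2. **Dupaigne, Sirakov and Souplet [DSS]** exclude all monotone solutions for convex $f$. They treat the same auxiliary function by a Moser-type argument and an $H^1$ estimate for stable solutions. For general $f$, that estimate comes from Cabré, Figalli, Ros-Oton and Serra [CFRS].

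3. **Li and Souplet [LS, Theorem 1.2]** exclude all monotone solutions when $f\not\equiv0$ is $C^1$ and nonnegative, $f(0)=0$, and $f(s)/s$ is nondecreasing. They show that $u\le (x_n/T)\,U(x')$ in $\Sigma_T$, where $U=\lim_{x_n\to\infty}u$. Using stability and [CFRS], they first prove that $U$ is finite almost everywhere and is an $H^1_{\rm loc}$ solution. They then use a quadratic form bound for $f(U)/U$, Kato's inequality, projection on a sine mode and a cutoff iteration.

For pure powers, nonexistence is also known for solutions stable outside a compact set. See [DFP] for the equation and [CHZ] for the Lane–Emden system.

### What is new

Our contribution is the inequality

$$
u(x',x_n)\le\frac{x_n}{\lambda}\,u(x',2\lambda-x_n)\qquad(0\le x_n\le\lambda), \tag{2}
$$

together with its pointwise proof. It sharpens the usual moving-plane inequality by the factor $x_n/\lambda$. This forces $u$ to grow linearly, which is impossible.

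The closest earlier work is [LS], to which the hypothesis on $f(s)/s$ and the comparison with a linear factor are due. Our proof differs from theirs in two ways.

- **We compare $u$ with its reflection instead of its limit at infinity.** The hypotheses of Theorem A give no pointwise bound on that limit. The reflection, however, is a bounded positive classical solution on the strip, so there is nothing to construct or estimate. Its dependence on $x_n$ produces one extra term, which has the favourable sign.
- **We control horizontal infinity by one explicit barrier.** A logarithmic term in the barrier cancels the drift, so no gradient estimate is needed.

The proof uses no stability inequality, energy estimate or iteration, and it never differentiates the equation.

For nonnegative $C^1$ nonlinearities, the statement of Theorem 1 is contained in [LS]. Our proof also allows Lipschitz and sign-changing nonlinearities, such as $s^p-s$.

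## 2. Proof of Theorem 1

Suppose that $u\not\equiv0$. Since $f$ is locally Lipschitz and $f(0)=0$, the strong maximum principle gives $u>0$ in $H$. We start from the same classical fact as the earlier proofs; see [D], [BCN] and [F2]. It is proved in Section 3.

**Lemma 2.** *Let $f$ be locally Lipschitz on $[0,\infty)$ with $f(0)=0$. Every positive solution of (1) that is bounded on strips is nondecreasing in $x_n$.*

We write $\langle x'\rangle=\sqrt{1+|x'|^2}$. Note that $|\nabla\langle x'\rangle|\le1$ and $\Delta\langle x'\rangle\le n-1$.

### Step 1. Proof of (2)

Fix $\lambda>0$. On $\overline{\Sigma_\lambda}$, set

$$
\rho(x)=u(x',2\lambda-x_n),\qquad M=\sup_{\Sigma_\lambda}\rho<\infty,\qquad b=\frac{\nabla\rho}{\rho},\qquad L=\Delta+2b\cdot\nabla .
$$

Here $\rho>0$ and $-\Delta\rho=g(\rho)\rho$. Lemma 2 gives $u\le\rho$ and $b_n\le0$. The function

$$
w=\frac u\rho-\frac{x_n}\lambda
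$$

is continuous on $\overline{\Sigma_\lambda}$, is at most $1$, and vanishes on both boundary planes. We must show that $w\le0$.

Since $L(u/\rho)=(\rho\Delta u-u\Delta\rho)/\rho^2$ and $g$ is nondecreasing,

$$
Lw=\frac u\rho\,\bigl(g(\rho)-g(u)\bigr)-\frac{2b_n}{\lambda}\ \ge\ 0\qquad\text{in }\Sigma_\lambda. \tag{3}
$$

We also have

$$
\begin{aligned}
L\langle x'\rangle&\le n-1+2|b|\le n+|b|^2,\\
L\log(M/\rho)&=g(\rho)-|b|^2\le g(M)-|b|^2,\\
L\bigl(x_n(2\lambda-x_n)\bigr)&=-2+4(\lambda-x_n)\,b_n\le-2 .
\end{aligned}
$$

The terms $|b|^2$ cancel when the first two lines are added. Hence

$$
\varphi=\langle x'\rangle+\log\frac M\rho+\bigl(n+|g(M)|\bigr)\,x_n(2\lambda-x_n)
$$

satisfies $L\varphi<0$. Moreover $\varphi\ge\langle x'\rangle$.

Let $\varepsilon>0$. The function $w-\varepsilon\varphi$ is negative on $\partial\Sigma_\lambda$ and wherever $|x'|\ge1/\varepsilon$. If it were positive somewhere, it would attain an interior maximum. At that point $L(w-\varepsilon\varphi)\le0$, which contradicts $Lw\ge0>L\varphi$. Thus $w\le\varepsilon\varphi$, and letting $\varepsilon\to0$ proves (2).

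### Step 2. The contradiction

For $T\ge2$, take $\lambda=T/2$ and $x_n=1$ in (2). With Lemma 2, this gives

$$
u(x',T)\ \ge\ u(x',T-1)\ \ge\ \frac T2\,u(x',1).
$$

So $u(x',T)\to\infty$ as $T\to\infty$, locally uniformly in $x'$.

We finish with the usual first-eigenfunction comparison. Choose $s_0$ with $g(s_0)>0$, and then $\ell>0$ with $\mu:=n\pi^2/\ell^2<g(s_0)$. For a large integer $k$, we have $u\ge s_0$ on the closed cube

$$
Q=[0,\ell]^{n-1}\times[2k\ell,(2k+1)\ell].
$$

The function $\psi=\prod_{i=1}^n\sin(\pi x_i/\ell)$ is positive inside $Q$, vanishes on $\partial Q$, and satisfies $-\Delta\psi=\mu\psi$. Therefore $m=\max_Q(\psi/u)$ is attained at an interior point. There $mu-\psi$ attains its minimum value $0$, so

$$
0\le\Delta(mu-\psi)=\bigl(\mu-g(u)\bigr)\psi<0 .
$$

This contradiction proves Theorem 1, and with it Theorem A. ∎

## 3. The classical monotonicity lemma

We include a proof of Lemma 2 to make the paper self-contained, and claim no novelty for it. It is the moving-plane argument of [D] and [BCN], with normalized translates as in [F2]. It uses Harnack's inequality, local estimates for Poisson's equation, the strong maximum principle and Hopf's lemma, all of which are in [GT].

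**Proof of Lemma 2.** Put $d_\lambda(x)=u(x',2\lambda-x_n)-u(x)$ on $\overline{\Sigma_\lambda}$. This function is bounded and is nonnegative on $\partial\Sigma_\lambda$. It satisfies

$$
|\Delta d_\lambda|\le K_\lambda|d_\lambda|, \tag{4}
$$

where $K_\lambda$ is the Lipschitz constant of $f$ on $[0,\sup_{\Sigma_{2\lambda}}u]$. If $d_\lambda\ge0$ for all $\lambda\le\Lambda$, then $u$ is nondecreasing in $x_n$ on $\overline{\Sigma_\Lambda}$. It therefore suffices to show that $d_\lambda\ge0$ for every $\lambda$.

*Starting the plane.* Let $\lambda\le1$ satisfy $\lambda^{-2}>K_1+n$. Then $h=\langle x'\rangle\cos(x_n/\lambda)$ satisfies $h\ge\langle x'\rangle\cos1$ and $\Delta h<-K_1h$ in $\Sigma_\lambda$. If $d_\lambda$ were negative somewhere, then $m=\max(-d_\lambda/h)>0$ would be attained at an interior point. There $d_\lambda+mh$ would attain its minimum value $0$, giving

$$
0\le\Delta(d_\lambda+mh)<K_1|d_\lambda|-K_1mh=0 .
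$$

Hence $d_\lambda\ge0$ for all small $\lambda$.

*Moving the plane.* Suppose that

$$
\Lambda=\sup\{a>0:\ d_\lambda\ge0\text{ for all }\lambda\le a\}
$$

is finite. By continuity, $d_\Lambda\ge0$. There are $\lambda_k\to\Lambda$ and points $(y_k,t_k)\in\Sigma_{\lambda_k}$ with $d_{\lambda_k}(y_k,t_k)<0$. We may assume that $t_k\to t\in[0,\Lambda]$. Set

$$
V_k(x)=\frac{u(x'+y_k,x_n)}{u(y_k,\Lambda)} .
$$

Then $V_k(0,\Lambda)=1$ and

$$
V_k(0,t_k)>V_k(0,2\lambda_k-t_k). \tag{5}
$$

On each strip there is a constant $K$, independent of $k$, such that

$$
|\Delta V_k|\le KV_k,\qquad |\Delta V_k(x)-\Delta V_k(z)|\le K|V_k(x)-V_k(z)| .
$$

By Harnack's inequality, the $V_k$ are uniformly bounded above and away from zero on compact subsets of $H$. The local upper bounds extend to $\partial H$, because $V_k$ is nondecreasing in $x_n$ on $\Sigma_\Lambda$. Estimates for Poisson's equation now give local Lipschitz bounds up to $\partial H$, and then interior $C^{2,\alpha}$ bounds. So a subsequence converges to a function $V$, locally uniformly in $\overline H$ and in $C^2_{\rm loc}(H)$. We have $V>0$ in $H$ and $V=0$ on $\partial H$.

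Let $D(x)=V(x',2\Lambda-x_n)-V(x)$. Passing to the limit in $d_\Lambda\ge0$ and (4) gives $D\ge0$ and $\Delta D\le K_\Lambda D$ in $\Sigma_\Lambda$. Also, $D>0$ on $\{x_n=0\}$ and $D=0$ on $\{x_n=\Lambda\}$. The strong maximum principle and Hopf's lemma yield

$$
D>0\ \text{ for }0\le x_n<\Lambda,\qquad V_{x_n}(0,\Lambda)=-\tfrac12D_{x_n}(0,\Lambda)>0 .
$$

By (5), $D(0,t)\le0$, so $t=\Lambda$. Then (5) and the mean value theorem give $s_k\to\Lambda$ with $\partial_{x_n}V_k(0,s_k)<0$. Hence $V_{x_n}(0,\Lambda)\le0$, a contradiction. ∎

## 4. A remark on monotone solutions without bounds

This section is not needed for Theorem 1. The results of [DSS] and [LS] also cover monotone solutions that are unbounded on strips. Reflection applies to these too, if the barrier is replaced by a cutoff argument similar to the one in [LS].

Let $f$ be as in Theorem 1, and let $u$ be a positive solution of (1) with $u_{x_n}\ge0$. We claim that (2) holds whenever

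$$
\int_{\Sigma_\lambda}u^2e^{-|x'|/\lambda}\,dx<\infty. \tag{6}
$$

Inequality (3) does not use boundedness, and it says that $\operatorname{div}(\rho^2\nabla w)\ge0$. Let $z=(w-\delta)_+$ with $\delta>0$, and let $\eta(x')$ be Lipschitz with compact support. Then $z\eta$ has compact support in $\Sigma_\lambda$. Since $\rho$ is nonincreasing in $x_n$, we have $\rho|z\eta|\le\int_0^\lambda\rho\,|\partial_{x_n}(z\eta)|\,dx_n$. Applying Cauchy–Schwarz, and then testing (3) with $z\eta^2$, we get

$$
\int_{\Sigma_\lambda}\rho^2z^2\eta^2\le\lambda^2\int_{\Sigma_\lambda}\rho^2|\nabla(z\eta)|^2\le\lambda^2\int_{\Sigma_\lambda}\rho^2z^2|\nabla\eta|^2 .
$$

Take $\eta=(e^{-|x'|/(2\lambda)}-\tau)_+$ and let $\tau\downarrow0$. This gives $I\le I/4$ for $I=\int_{\Sigma_\lambda}\rho^2z^2e^{-|x'|/\lambda}$. Since $\rho z\le u$, condition (6) makes $I$ finite. Hence $z=0$ for every $\delta$, which proves the claim.

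Under the hypotheses of [LS, Theorem 1.2], it is shown in [LS, Section 2.1] that

$$
\int_{|x'|<R}u(x',t)^2\,dx'\le C(1+R)^{n-1}\qquad(R\ge1,\ t>0).
$$

This gives (6) for every $\lambda$, so Step 2 recovers that theorem without using the limit at infinity. For general $f$, the quoted bound rests on [CFRS], and we do not remove that dependence for solutions unbounded on strips.

## References

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69–94.

[CFRS] X. Cabré, A. Figalli, X. Ros-Oton, J. Serra, *Stable solutions to semilinear elliptic equations are smooth up to dimension 9*, Acta Math. 224 (2020), 187–252.

[CHZ] Z. Cheng, L.-H. Huang, W. Zou, *Nonexistence of positive solutions stable outside a compact set for the Lane–Emden system in a half-space*, arXiv:2611.10421 (2026).

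[CLZ] Z. Chen, C.-S. Lin, W. Zou, *Monotonicity and nonexistence results to cooperative systems in the half space*, J. Funct. Anal. 266 (2014), 1088–1105.

[D] E. N. Dancer, *Some notes on the method of moving planes*, Bull. Austral. Math. Soc. 46 (1992), 425–434.

[DFP] L. Dupaigne, A. Farina, T. Petitt, *Liouville-type theorems for the Lane–Emden equation in the half-space and cones*, J. Funct. Anal. 284 (2023).

[DSS] L. Dupaigne, B. Sirakov, Ph. Souplet, *A Liouville-type theorem for the Lane–Emden equation in a half-space*, Int. Math. Res. Not. IMRN (2022), 9024–9043; arXiv:2003.11466.

[F1] A. Farina, *On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$*, J. Math. Pures Appl. 87 (2007), 537–561.

[F2] A. Farina, *Some results about semilinear elliptic problems on half-spaces*, Math. Eng. 2 (2020), 709–721.

[GS] B. Gidas, J. Spruck, *A priori bounds for positive solutions of nonlinear elliptic equations*, Comm. Partial Differential Equations 6 (1981), 883–901.

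[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[LS] Y. Li, Ph. Souplet, *Liouville theorem for monotone solutions of the Lane–Emden system in a half-space*, arXiv:2611.02113 (2026).

[QS] P. Quittner, Ph. Souplet, *Superlinear Parabolic Problems*, 2nd ed., Birkhäuser, 2019.

[SS] B. Sirakov, Ph. Souplet, *Liouville-type theorems for unbounded solutions of elliptic equations in half-spaces*, arXiv:2002.07247 (2020).
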